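\documentclass[12pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\mathbb{Q}_{>0}}
\newcommand{\Qz}{\mathbb{Q}_{\geq 0}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\pp}{\boldsymbol{p}}

\title{A Short Proof of the Revelation Principle\\ for Token Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the revelation principle of D\"utting, Mirrokni, Paes Leme, Xu and Zuo, which turns a consistent, payment-monotone token auction into a monotone one. Earlier proofs embed the old bids in a new bid space and must then invent outcomes for the unused bids. We map the new bids \emph{onto} the old ones, so the new mechanism is a composition and inherits its properties. The argument works for arbitrary preference orders and uses no topology. We also show that allowing a zero bid in the new mechanism requires a hypothesis missing from the original statement, and we determine it exactly for closed preferences. Finally, we prove the companion theorem on stable sampling without differentiation or integration.
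\end{abstract}

\section{Introduction}

A token auction lets several advertisers, each represented by a language model, bid to influence the distribution of the next token of a text. The model is due to \citet{DMPXZ}, whose analysis rests on a revelation principle. If an auction satisfies two incentive properties, then its bids can be renamed so that a higher bid always buys a weakly better distribution. A second theorem implements any such monotone rule with critical bids, which serve as second prices. This paper gives simpler proofs of both.

A small example shows the idea. Suppose that the bids of a single advertiser buy, in some scrambled order, the probabilities $\frac12-\frac1k$ and $\frac12+\frac1k$ $(k\geq3)$ for a favorite token. Here are two ways to sort them.
\begin{itemize}
\item Name each bid after the probability it buys. The unused bid $\frac12$ then needs an outcome between the two sequences, and the auction offers none.
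\item Name the bids by two sequences of positive rationals that approach $\sqrt2$ from either side. Every unused rational bid now has a nearest used one, and can copy it.
\end{itemize}
We show that a renaming of the second kind always exists, and that the revelation principle follows at once.

\subsection{Unique Challenges}\label{sec:challenges}

The proof of \citet[Theorem~3.5]{DMPXZ} orders an agent's bids by what they buy, represents this order by a rational-valued function $\pi_i$, and defines the new mechanism on the image of $\pi_i$. This creates three tasks.
\begin{itemize}
\item \textbf{Unused Bids.} The aggregation function must be extended beyond the image of $\pi_i$. The original proof appeals to compactness, but limits need not respect an arbitrary partial order. The added outcomes also need payments.
\item \textbf{Other Agents.} An extension made for one agent must preserve the incentive properties of every other agent, since the construction is then repeated for them.
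\item \textbf{Merged Bids.} The new mechanism must be well defined when $\pi_i$ merges bids. This can fail for payments. If the distribution is constant and each of two agents pays the other's bid, then all bids are merged although payments vary.
\end{itemize}

\subsection{Our Contributions}

\paragraph{The Revelation Principle by Composition.}
We construct a monotone surjection $g_i$ from the positive rationals onto the old bids of agent $i$, and take $\M\circ g$ as the new mechanism (Theorem~\ref{thm:rev}). None of the three tasks arises. The only construction is a two-step induction (Lemma~\ref{lem:onto}), which is no longer than the auxiliary embedding lemma that opens the original proof. The conclusion is also stronger: the equivalence holds in both directions, and agents may be indifferent between distinct distributions.

\paragraph{Stable Sampling by Relabeling.}
The original proof of the second theorem \citep[Theorem~3.12]{DMPXZ} reparameterizes by a generalized inverse, applies Lebesgue's differentiation theorem, and integrates to verify a sampler with four cases. We record how much probability has moved between each pair of tokens, and relabel an interval of that length (Theorem~\ref{thm:stable}). Discontinuities need no separate treatment.

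\paragraph{Discussion of the Statements.}
Both original statements need a correction. First, if the \emph{new} mechanism must accept the bid $0$, the revelation principle is false in general (Example~\ref{ex:zero}). With positive rational bids in the new mechanism, we prove it with no added hypothesis. We recover the bid $0$ whenever each agent has a worst bid, for instance when payments are nonnegative and bidding $0$ is free. For closed preferences, which include the robust preferences of the original paper, we recover it in every case where this is possible (Proposition~\ref{prop:zero}).

Second, the original definition of stable sampling asks for rational critical bids, which even linear aggregation does not admit (Example~\ref{ex:irrational}). We allow real ones. Our sampler meets the original definition whenever any sampler does (Proposition~\ref{prop:ties}).

\subsection{Additional Related Work}

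\paragraph{Connections in Order Theory and Mechanism Design.}
For linear orders, Lemma~\ref{lem:onto} is known \citep[Proposition~16(1)]{CCM}. We prove it from scratch by the back-and-forth method, which grew out of Cantor's characterization of the rationals \citep{Cantor,Hausdorff}. The insertion step of that proof, and the total order on an agent's bids, are already in \citet[Lemmas~A.1, 3.6 and~3.7]{DMPXZ}. Composing a mechanism with strategy maps is the device of the classical revelation principle \citep{Myerson}. What we add is the observation that a surjection makes this device available here and removes the extension problem.

\paragraph{Connections in Probability.}
The idea of moving probability from oversampled to undersampled tokens is from \citet{DMPXZ}. Our one-step transfer is the standard maximal coupling \citep{Thorisson}. \citet{GZZ} chain such couplings along a time grid to sample from discrete generative models.

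\paragraph{Follow-Up Work on Token Auctions.}
\citet[Section~8.4]{Woodruff} extend both theorems to real bids under additional assumptions. Their revelation principle assumes antisymmetry and obtains the strategy maps from Debreu's representation theorem, and their sampling theorem assumes right-continuity. We work with the countable bid spaces of the original model and make no claim about real bids.

\section{Preliminaries}

This section recalls the model of \citet{DMPXZ}. There are $n$ agents and a finite set $T$ of tokens. Agent $i$ has a preferred distribution $p_i\in\Delta(T)$. Every definition below is imposed separately for each profile $\pp=(p_1,\dots,p_n)$, and strategy maps may depend on $\pp$. We therefore fix $\pp$ and drop it from the notation.

\paragraph{Preferences.}
Agent $i$ has a \emph{preorder} $\succeq_i$ on $\Delta(T)$, that is, a reflexive and transitive relation. Every partial order qualifies. We write $q\succ_i q'$ if $q\succeq_i q'$ holds and $q'\succeq_i q$ does not. A preorder is \emph{total} if any two elements are comparable. We call $\succeq_i$ \emph{closed} if it is a closed subset of $\Delta(T)^2$, as in the following example.

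\begin{definition}[Robust Preferences]\label{def:robust}
Agent $i$ has \emph{robust preferences} if $q\succeq_i q'$ means that, for each token $t$, the number $q_t$ lies weakly between $q'_t$ and $(p_i)_t$.
\end{definition}

\paragraph{Token Auctions.}
A \emph{mechanism} $\M=\langle q,z\rangle$ with a nonempty countable bid set $B$ consists of an aggregation function $q:B^n\to\Delta(T)$ and a payment function $z:B^n\to\R^n$. The original model has $B=\Qz$. Given maps $g_1,\dots,g_n$ between bid sets, we write $g(\cc)=(g_1(c_1),\dots,g_n(c_n))$.

\paragraph{Subsequences.}
By the \emph{diagonal argument} we mean that any sequence of functions from a countable set to $[0,1]$ has a pointwise convergent subsequence. The proof of Theorem~\ref{thm:rev} does not use this fact.

\section{Incentives in Token Auctions}

We state the two incentive properties, prove the revelation principle, and then turn to stable sampling.

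\subsection{Desirable Incentive Properties}

The first property ties an agent's payment to the distribution it receives. The second says that opponents cannot reverse the ranking of two bids.

\begin{definition}[Payment Monotonicity]\label{def:pay}
A mechanism is \emph{payment monotone} if, for every agent $i$, all $x,y\in B$ and all $\bb_{-i}$,
\[
z_i(x,\bb_{-i})\geq z_i(y,\bb_{-i})\iff q(x,\bb_{-i})\succeq_i q(y,\bb_{-i}).
\]
\end{definition}

\begin{definition}[Consistent Aggregation]
A mechanism is \emph{consistent} if, whenever $q(x,\bb_{-i})\succ_i q(y,\bb_{-i})$ for one profile $\bb_{-i}$, we have $q(x,\bb'_{-i})\succeq_i q(y,\bb'_{-i})$ for every profile $\bb'_{-i}$.
\end{definition}

\subsection{Monotone Aggregation Functions}\label{sec:mono}

For bids $x,y$ of agent $i$, write
\[
x\sqsubseteq_i y \quad\text{if}\quad q(y,\bb_{-i})\succeq_i q(x,\bb_{-i})\ \text{ for all }\bb_{-i}.
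\]
This is a preorder on $B$. We call $x$ a \emph{worst bid} of agent $i$ if $x\sqsubseteq_i y$ for all $y$.

\begin{definition}[Monotone Aggregation Function]
For $B\subseteq\R$, the function $q$ is \emph{monotone} if $x\leq y$ implies $x\sqsubseteq_i y$ for every agent $i$.
\end{definition}

\begin{definition}[Strategic Equivalence]
A mechanism $\langle q,z\rangle$ with bid set $B$ is \emph{strategically equivalent} to a mechanism $\langle\tilde q,\tilde z\rangle$ with bid set $\tilde B$ if $q=\tilde q\circ\pi$ and $z=\tilde z\circ\pi$ for some maps $\pi_i:B\to\tilde B$.
\end{definition}

\begin{theorem}[Revelation Principle]\label{thm:rev}
For arbitrary preorders $\succeq_i$, every consistent, payment-monotone mechanism $\M$ is strategically equivalent to a payment-monotone mechanism $\tilde\M$ with bid set $\Qp$ and a monotone aggregation function. If every agent has a worst bid in $\M$, then $\tilde\M$ can be taken with bid set $\Qz$. In both cases $\tilde\M$ is also strategically equivalent to $\M$.
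\end{theorem}

The proof uses one lemma.

\begin{lemma}\label{lem:onto}
Let $\sqsubseteq$ be a total preorder on a nonempty countable set $B$. There is a surjection $g:\Qp\to B$ such that $c\leq c'$ implies $g(c)\sqsubseteq g(c')$.
\end{lemma}

\begin{proof}
List $B$ as $x_1,x_2,\dots$, allowing repetitions, and list $\Qp$ as $c_1,c_2,\dots$. We grow a finite monotone partial map $g$, starting from the empty map. Round $k$ has two steps.
\begin{enumerate}
\item[(a)] In the current domain, the points $c$ with $g(c)\sqsubseteq x_k$ precede all the others. Pick a new positive rational above the first group and below the second, and map it to $x_k$.
\item[(b)] If $g(c_k)$ is undefined, copy the value of a nearest point of the domain.
\end{enumerate}
Step (a) preserves monotonicity because, by totality, $x_k\sqsubseteq g(c)$ on the second group. Step (b) preserves it because no point of the domain separates $c_k$ from the point it copies. The union over all rounds is onto by (a) and defined everywhere by (b).
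\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Each $\sqsubseteq_i$ is total. Indeed, suppose that $x\sqsubseteq_i y$ fails at some $\bb_{-i}$. Payments are real numbers, so payment monotonicity makes the two outcomes comparable. Hence $q(x,\bb_{-i})\succ_i q(y,\bb_{-i})$, and consistency gives $y\sqsubseteq_i x$.

Let $g_i$ be the surjection that Lemma~\ref{lem:onto} provides for $\sqsubseteq_i$. For the bid set $\Qz$, also let $g_i(0)$ be a worst bid. Define
\[
\tilde q=q\circ g,\qquad \tilde z=z\circ g.
\]
If $c\leq c'$ then $g_i(c)\sqsubseteq_i g_i(c')$, so $\tilde q$ is monotone. Each instance of Definition~\ref{def:pay} for $\tilde\M$ is an instance for $\M$, so $\tilde\M$ is payment monotone. Finally, let $\pi_i(x)$ be any preimage of $x$ under $g_i$. Then $\tilde q\circ\pi=q$ and $\tilde z\circ\pi=z$. The reverse equivalence is given by $g$.
\end{proof}

The remaining case is that the bid $0$ is required and some agent has no worst bid. Then $0$ needs an outcome of its own. For closed preferences, the next proposition says exactly when one can be supplied. Its proof is in Appendix~\ref{app:mono}.

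\begin{proposition}[The Zero Bid]\label{prop:zero}
Let every $\succeq_i$ be closed, and let $\M$ be consistent and payment monotone. Then $\M$ is strategically equivalent to a payment-monotone mechanism with bid set $\Qz$ and a monotone aggregation function if and only if $z_i(\cdot,\bb_{-i})$ is bounded below for all $i$ and $\bb_{-i}$.
\end{proposition}

In particular, the original statement holds verbatim for robust preferences and nonnegative payments. The following example shows that neither closedness nor the lower bound can be dropped.

\begin{example}[No Outcome for the Zero Bid]\label{ex:zero}
Take one agent, so that consistency is automatic, and two tokens. Let $p_1=(1,0)$ and $q(b)=\bigl(\frac1{1+b},\frac b{1+b}\bigr)$ for $b\in\Qz$. An equivalent mechanism on $\Qz$ with both monotonicity properties would satisfy
\[
q(b)\succeq_1\tilde q(0)\quad\text{and}\quad z_1(b)\geq\tilde z_1(0)\qquad\text{for all }b.
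\]
Robust preferences rank distributions by their first coordinate. Under them $z_1(b)=-b$ is payment monotone, and no value of $\tilde z_1(0)$ works. Now move $(0,1)$ from the bottom of this ranking to the top. Under the resulting total order $z_1(b)=\frac1{1+b}$ is positive and payment monotone, and no value of $\tilde q(0)$ works.
\end{example}

\subsection{Stable Sampling}\label{sec:stable}

Fix an agent $i$ and the bids $\bb_{-i}$, and write $q(b)=q(b,\bb_{-i})$ for $b\in\Qz$. The \emph{undersampled} tokens are $T_+=\{t:q_t(0)\leq(p_i)_t\}$, and the \emph{oversampled} tokens are $T_-=T\setminus T_+$. Below, $u$ ranges over $T_+$ and $o$ over $T_-$. An \emph{implementation} of $q$ assigns a token $\sigma(b,r)$ to each bid $b$ and random seed $r$, so that $\sigma(b,r)$ has distribution $q(b)$. The law of $r$ does not depend on $b$.

\begin{definition}[Stable Sampling]\label{def:stable}
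An implementation is \emph{stable} if, for each $r$, the token $\sigma(b,r)$ is either constant in $b$ or changes exactly once as $b$ increases, from a token of $T_-$ to a token of $T_+$. Its \emph{critical bid} is $\theta_r=\inf\{b:\sigma(b,r)\in T_+\}\in[0,\infty]$.
\end{definition}

\begin{theorem}\label{thm:stable}
If $q$ is monotone and agent $i$ has robust preferences, then $q$ has a stable implementation.
\end{theorem}

\begin{proof}
For $a\leq b$, the number $q_t(a)$ lies between $q_t(0)$ and $(p_i)_t$, and $q_t(b)$ lies between $q_t(a)$ and $(p_i)_t$. Hence each $q_u$ is nondecreasing and each $q_o$ is nonincreasing.

We first find nondecreasing functions $F_{ou}:\Qz\to[0,1]$ with
\begin{equation}\label{eq:flow}
\sum_o F_{ou}(b)=q_u(b)-q_u(0),\qquad \sum_u F_{ou}(b)=q_o(0)-q_o(b).
\end{equation}
Raise the bid from $0$ in steps of size $1/N!$. In one step, each $o$ loses some probability $\ell_o\geq0$ and each $u$ gains some $h_u\geq0$, where $\sum_o\ell_o=\sum_u h_u=:D$. Send $\ell_oh_u/D$ from $o$ to $u$, or nothing if $D=0$. Let $F^N_{ou}(b)$ be the total sent from $o$ to $u$ in the steps ending at or before $b$. These functions are nondecreasing, take values in $[0,1]$, and satisfy \eqref{eq:flow} at all multiples of $1/N!$. Every rational $b$ is such a multiple for all large $N$, so the diagonal argument gives limits $F_{ou}$ as required.

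Now split $(0,1]$ into left-open, right-closed intervals of lengths $q_t(0)$, and label each by its token $t$. Letting $b\to\infty$ in \eqref{eq:flow} gives $\sum_u\sup F_{ou}\leq q_o(0)$. So the interval labeled $o$ contains disjoint intervals $(s_{ou},\,s_{ou}+\sup F_{ou}]$, one for each $u$. At bid $b$, relabel
\[
\bigl(s_{ou},\ s_{ou}+F_{ou}(b)\bigr]
\]
from $o$ to $u$, for all $o$ and $u$. Let $\sigma(b,r)$ be the label of a uniformly random $r\in(0,1]$. By \eqref{eq:flow}, the label $t$ covers total length $q_t(b)$. The relabeled intervals are disjoint and only grow with $b$, so $\sigma$ is stable.
\end{proof}

\paragraph{Rational Critical Bids.}
\citet[Definition~3.11]{DMPXZ} require in addition that $\theta_r\in\Qz\cup\{\infty\}$, and that $\sigma(b,r)\in T_+$ exactly when $b\geq\theta_r$. We call such an implementation \emph{rationally stable}.\footnote{Their definition also names one token of $T_-$ and one of $T_+$ for every seed. We disregard a named token that is never output. This matters only when $T_-$ is empty.} One need not exist.

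\begin{example}[Linear Aggregation]\label{ex:irrational}
Average $p_1=(1,0)$ and $p_2=(0,1)$ with weights $b_1=b$ and $b_2=1$. For agent~$1$, a rationally stable implementation would have $\Pr[\theta_r\leq b]=b/(1+b)$ for all $b\in\Qz$. This law has no atoms in $[0,\infty]$, so it cannot be carried by the countable set $\Qz\cup\{\infty\}$.
\end{example}

Our construction nevertheless covers every case in which the stricter definition can be met. The proof is in Appendix~\ref{app:stable}.

\begin{proposition}\label{prop:ties}
Let $\sigma$ be the implementation constructed above, and let $G=\sum_u q_u$. If $G$ is right-continuous on $\Qz$, then $\sigma(b,r)\in T_+$ exactly when $b\geq\theta_r$. If $q$ has any rationally stable implementation, then $\sigma$ is rationally stable after a null set of seeds is removed.
\end{proposition}

\section{Conclusion}

The two incentive properties totally order each agent's bids, and every nonempty countable total preorder is a monotone image of the positive rationals. Composing the mechanism with these maps proves the revelation principle, and no new outcome is needed except possibly for the zero bid. Stable sampling then amounts to tracking the probability that moves between pairs of tokens.

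\appendix

\section{Omitted Proofs from Section~\ref{sec:mono}}\label{app:mono}

\subsection*{Proof of Proposition~\ref{prop:zero}}

\begin{proof}
The lower bound is necessary, since $z_i(\bb)=\tilde z_i(\pi(\bb))\geq\tilde z_i(0,\pi_{-i}(\bb_{-i}))$.

For the converse, we extend the mechanism $\tilde\M=\M\circ g$ of Theorem~\ref{thm:rev} from $\Qp$ to $\Qz$, keeping the same $\pi$. For $\cc\in\Qz^n$, let $\cc^k$ be $\cc$ with its zeros replaced by $1/k$. By the diagonal argument, there is one subsequence along which $\tilde q(\cc^k)$ converges for every $\cc$. Call the limit $\tilde q(\cc)$. This extends $\tilde q$, and the extension is monotone because preferences are closed.

To define the payments of agent $i$, fix $\cc_{-i}$ and drop it from the notation. If $\cc_{-i}$ contains no zero, only $\tilde z_i(0)$ is missing. Set $\tilde z_i(0)=\inf_{a>0}\tilde z_i(a)$, which is finite by assumption. For $c>0$, both $\tilde z_i(c)\geq\tilde z_i(0)$ and $\tilde q(c)\succeq_i\tilde q(0)$ hold, and
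\[
\tilde z_i(0)\geq\tilde z_i(c)
\iff \tilde q(a)\succeq_i\tilde q(c)\text{ for all }a>0
\iff \tilde q(0)\succeq_i\tilde q(c).
\]
The last equivalence uses closedness from left to right, and $\tilde q(a)\succeq_i\tilde q(0)$ from right to left.

If $\cc_{-i}$ contains a zero, no value of $\tilde z_i(\cdot)$ has been prescribed. List $\Qz$ as $a_1,a_2,\dots$ and set
\[
\tilde z_i(c)=\sum_{m\,:\ \tilde q(c)\,\succeq_i\,\tilde q(a_m)}2^{-m}.
\]
Any two outcomes $\tilde q(c)$ and $\tilde q(c')$ are comparable, by monotonicity. A weakly better outcome has a weakly larger index set, and a strictly better outcome has a strictly larger one. So payment monotonicity holds in this case too.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:stable}}\label{app:stable}

\subsection*{Proof of Proposition~\ref{prop:ties}}

\begin{proof}
By \eqref{eq:flow}, the nondecreasing functions $F_{ou}$ sum to $G-G(0)$. Hence they are right-continuous if $G$ is. For a seed $r\in(s_{ou},\,s_{ou}+\sup F_{ou}]$, the bids that output $u$ are those with $F_{ou}(b)\geq r-s_{ou}$. By right-continuity, these are exactly the bids $b\geq\theta_r$. Every other seed has a constant output and $\theta_r\in\{0,\infty\}$. This proves the first claim.

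Suppose that some rationally stable implementation has critical bid $\theta'$. Then $G(b)=\Pr[\theta'\leq b]$, so $G$ is right-continuous. The first claim gives $\Pr[\theta_r\leq b]=G(b)$ for every $b\in\Qz$. Thus $\theta_r$ and $\theta'$ have the same law on $[0,\infty]$, and $\theta_r\in\Qz\cup\{\infty\}$ with probability one.
\end{proof}

\end{document}
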